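\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tq}{\widetilde q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\title[Uniqueness and non-uniqueness for transport equations]{Uniqueness and non-uniqueness for time-dependent nonlinear transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of a time-dependent nonlinear absorption coefficient in the transport equation from boundary, initial and final data. Lai and Zhou proved uniqueness in Euclidean domains, and on surfaces for a restricted class of scattering kernels, assuming that an attenuated X-ray transform is injective. We show that in Euclidean domains this assumption can be removed if and only if the dimension is at least three. In those dimensions uniqueness holds for all bounded admissible absorption and scattering coefficients. On every surface, in contrast, we construct a smooth scattering-free medium in which two different smooth coefficients produce the same data. We also extend the Riemannian result to all dimensions and all admissible kernels, and prove that it needs no injectivity assumption when the kernel is positive.
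\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the determination of a time-dependent nonlinearity in the transport equation. Throughout, $(\overline M,g)$ is a compact non-trapping Riemannian manifold of dimension $n\ge2$ whose boundary is smooth and strictly convex, and $M$ is its interior. We write $SM$ for the unit sphere bundle, $S_xM$ for its fibers, $X$ for the geodesic vector field, and $\p_-SM$, $\p_+SM$ for the sets of strictly inward and strictly outward unit vectors at $\p M$. For $T>0$ put
$$
M_T=(0,T)\times M,\qquad SM_T=(0,T)\times SM,\qquad \p_\pm SM_T=(0,T)\times\p_\pm SM.
$$
Given an integer $m\ge2$, the problem under study is
\begin{equation}\label{eq:main}
\left\{\begin{array}{rcll}
\p_tf+Xf+\sigma f+qf^m&=&Kf&\hbox{in }SM_T,\\
f&=&h_0&\hbox{on }\{0\}\times SM,\\
f&=&h_-&\hbox{on }\p_-SM_T,
\end{array}\right.
\end{equation}
where all quantities are real, $q\in L^\infty(M_T)$, and
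$$
Kf(t,x,v)=\int_{S_xM}\mu(x,v,v')f(t,x,v')\,dv'.
$$
The absorption $\sigma=\sigma(x,v)$ and the scattering kernel $\mu$ are known. We write $(\sigma,\mu)\in\Omega$ if they are bounded, measurable and nonnegative, and
$$
\int_{S_xM}\mu(x,v,v')\,dv'\le\sigma(x,v),\qquad \int_{S_xM}\mu(x,v',v)\,dv'\le\sigma(x,v).
$$
Let $\mathcal X_\delta$ be the set of data $(h_0,h_-)$ bounded by $\delta$. For small $\delta>0$ and data in $\mathcal X_\delta$, the problem \eqref{eq:main} has a unique small bounded solution. The inverse problem is to find $q$ from the measurement operator
$$
\mathcal A_q:\mathcal X_\delta\ni(h_0,h_-)\longmapsto(f|_{t=T},f|_{\p_+SM_T}).
$$

We recall some related work. For the linear equation, Choulli and Stefanov \cite{CS} recovered time-independent coefficients by separating the singular parts of the albedo operator; see \cite{McD} for a Riemannian version. Time-dependent absorption was treated in \cite{BB} by geometric optics solutions. Time-independent nonlinearities were determined in \cite{SZ} for a stationary two-photon model, and in \cite{LUZ} for the dynamic equation. The problem above was posed by Lai and Zhou \cite{LZ}, whose results involve the following transforms.

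\begin{definition}
For $y\in\p_-SM$ let $\gamma_y:[0,\tau(y)]\to\overline M$ be the maximal geodesic issued from $y$, and let $\rho_y=(\gamma_y,\dot\gamma_y)$. The attenuated X-ray and light ray transforms with attenuation $\omega\in L^\infty(SM)$ are
\begin{align*}
I_\omega S(y)&=\int_0^{\tau(y)}S(\gamma_y(s))\,e^{-\int_0^s\omega(\rho_y(r))\,dr}\,ds,&& S\in L^\infty(M),\\
L_\omega S(t,y)&=\int_0^{\tau(y)}S(t+s,\gamma_y(s))\,e^{-\int_0^s\omega(\rho_y(r))\,dr}\,ds,&& S\in L^\infty(\R\times M).
\end{align*}
Functions on $M_T$ are extended by zero. Injectivity of $I_\omega$ refers to $L^\infty(M)$.
\end{definition}

Assuming that $I_{(m-1)\sigma}$ is injective, Lai and Zhou showed that $\mathcal A_q$ determines $q$ in three cases \cite[Theorems 1.1, 1.2 and 1.4]{LZ}: in Euclidean domains, on surfaces when $\mu$ satisfies symmetry and vanishing conditions, and on manifolds of any dimension when $\mu=0$. They verified the injectivity assumption for certain smooth $\sigma$ \cite[Corollary 1.3]{LZ}. Our purpose is to decide whether it is needed.

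\subsection{Main results}
In Euclidean domains of dimension at least three, it is not.

\begin{theorem}[Euclidean setting]\label{thm:E}
Let $M\subset\R^n$, $n\ge3$, be a bounded strictly convex domain with smooth boundary. Let $(\sigma,\mu)\in\Omega$ and $q_1,q_2\in L^\infty(M_T)$. If $\mathcal A_{q_1}=\mathcal A_{q_2}$ on $\mathcal X_\delta$, then
$$
q_1=q_2\quad\hbox{in }M_T.
$$
\end{theorem}

On manifolds we remove the restrictions on the dimension and on the kernel. When the kernel is positive we remove the injectivity assumption as well.

\begin{theorem}[Riemannian setting]\label{thm:R}
Let $n\ge2$, $(\sigma,\mu)\in\Omega$ and $q_1,q_2\in L^\infty(M_T)$. If $\mathcal A_{q_1}=\mathcal A_{q_2}$ on $\mathcal X_\delta$, then
\begin{equation}\label{eq:L0}
L_{(m-1)\sigma}(q_1-q_2)=0\quad\hbox{a.e. on }\R\times\p_-SM,
\end{equation}
and $q_1=q_2$ in $M_T$ under either of the following conditions:
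\begin{enumerate}
\item $I_{(m-1)\sigma}$ is injective;
\item $\mu>0$ almost everywhere.
\end{enumerate}
In case {\rm(2)} the coefficients $q_j$ may also depend on $v$. Conversely, if $\mu=0$, then \eqref{eq:L0} implies $\mathcal A_{q_1}=\mathcal A_{q_2}$ on $\mathcal X_\delta$ for small $\delta$.
\end{theorem}

Case (2) allows arbitrary conjugate points, any $T>0$, and merely bounded coefficients. Our last theorem shows that in dimension two some condition is necessary, even in the Euclidean disc and in the smooth category.

\begin{theorem}[Non-uniqueness]\label{thm:N}
Let $n=2$ and $\mu=0$. For every $(\overline M,g)$, $T$ and $m$ as above there are a positive $\sigma\in C^\infty(S\overline M)$ and a nonzero $\tq\in C_0^\infty(M_T)$ such that, for every $q\in L^\infty(M_T)$ and all sufficiently small $\delta$,
$$
\mathcal A_{q+\tq}=\mathcal A_q\quad\hbox{on }\mathcal X_\delta.
$$
\end{theorem}

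Thus the injectivity assumption in \cite[Theorem 1.1]{LZ} can be dropped exactly when $n\ge3$, and it cannot be dropped from \cite[Theorem 1.4]{LZ} on any surface. We do not settle whether it can be dropped on general manifolds of dimension $n\ge3$ when $\mu$ is allowed to vanish.

The proofs have three ingredients. The first is a family of solutions concentrated near one light ray, which replaces the oscillatory solutions of \cite{BB,LZ}. Because $m\ge2$, their scattered part does not contribute in the limit. For positive kernels we then isolate single scattering in the adjoint solution. This follows the idea of the singular decomposition in \cite{CS,McD,SZ}, with an additional argument for geodesics that meet more than once.

The second is the injectivity of $I_\omega$ in $\R^n$, $n\ge3$, for every bounded $\omega$. The passage from small planar discs to higher dimensions by layer stripping is classical. It was carried out for $C^2$ weights in \cite{MQ,Fi} and for $C^\alpha$ weights, $\alpha>1$, in \cite{Il}, while injectivity can fail for H\"older continuous weights \cite{GN}. What we add is a planar estimate that requires no regularity of the weight across lines.

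The third is a smooth, positive, time-independent weight for which the light ray transform on $\R\times M$, $\dim M=2$, annihilates a compactly supported function. The closest earlier result is Boman's example \cite{Bo} for the weighted Radon transform in the plane. From it we borrow the idea of cancelling errors by oscillating layers that accumulate at the edge of the support, with the weight oscillating in resonance. That example does not by itself give Theorem~\ref{thm:N}: if $L_\omega S=0$, then $\int e^{ct}S(t,\cdot)\,dt$ lies in the kernel of $I_{\omega+c}$ for \emph{every} $c\in\mathbb C$. We use an iteration in the spirit of Nash \cite{Na}. For contrast, see \cite{St} for support theorems with analytic weights, and \cite{BMO} for recent instability results.

Section~\ref{sec:pre} fixes notation and constructs the concentrated solutions. Theorems~\ref{thm:E} and~\ref{thm:R} are proved in Section~\ref{sec:ICP}, and Theorem~\ref{thm:N} in Section~\ref{sec:non}.

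\section{Preliminaries and forward problem}\label{sec:pre}

\subsection{Notations}
Let $\Gamma=\R\times\p_-SM$. We identify $\ell=(t,y)\in\Gamma$ with the light ray $\ell(s)=(t+s,\gamma_y(s))$, $0\le s\le\tau(y)$, and write
$$
\int_\ell F=\int_0^{\tau(y)}F(t+s,\rho_y(s))\,ds.
$$
Santal\'o's formula \cite{PSU} states that $\int_{\R\times SM}F=\int_\Gamma(\int_\ell F)\,d\ell$ for a smooth positive measure $d\ell$ on $\Gamma$. For a function $\phi$ on $\Gamma$, define $\phi^\sharp$ on $\R\times SM$ and $\Theta$ on $SM$ by
$$
\phi^\sharp(t+s,\rho_y(s))=\phi(t,y),\qquad \Theta(\rho_y(s))=e^{-\int_0^s\sigma(\rho_y(r))\,dr}.
$$
Then $(\p_t+X)\phi^\sharp=0$, $X\Theta=-\sigma\Theta$, and $c\le\Theta\le1$ for some $c>0$. In this notation $L_{(m-1)\sigma}S(\ell)=\int_\ell S\,\Theta^{m-1}$. We fix Borel representatives of all coefficients for which the $L^\infty$ bounds and sign conditions hold everywhere.

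\subsection{The forward and adjoint problems}
With $K^*w(t,x,v)=\int_{S_xM}\mu(x,v',v)w(t,x,v')\,dv'$, put
$$
\mathcal P=\p_t+X+\sigma-K,\qquad \mathcal P^*=-\p_t-X+\sigma-K^*.
$$
We use the following facts from \cite[Section 2]{LZ}; see also \cite{LUZ}. For $S\in L^\infty(SM_T)$, the equation $\mathcal Pr=S$ with zero initial and incoming data has a unique bounded solution, and
\begin{equation}\label{eq:lin}
\|r\|_{L^p(SM_T)}\le C\|S\|_{L^p(SM_T)},\qquad p=1,\infty.
\end{equation}
The same holds for $\mathcal P^*$ with zero final and outgoing data. The small solution of \eqref{eq:main} satisfies $\|f\|_\infty\le C(\|h_0\|_\infty+\|h_-\|_\infty)$. It is obtained by a contraction argument that uses only the boundedness of $q$, so $q\in L^\infty(SM_T)$ is allowed.

\subsection{Construction of concentrated solutions}

\begin{lemma}\label{lem:beam}
Let $O_\varepsilon\subset\Gamma$ be a coordinate ball of small radius $\varepsilon$ about a fixed ray. There are bounded solutions
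$$
u_\varepsilon=1_{O_\varepsilon}^\sharp\Theta+r_\varepsilon,\qquad w_\varepsilon=1_{O_\varepsilon}^\sharp\Theta^{-1}+r^*_\varepsilon
$$
of $\mathcal Pu_\varepsilon=0$ and $\mathcal P^*w_\varepsilon=0$ in $SM_T$ such that
$$
\|r_\varepsilon\|_\infty+\|r^*_\varepsilon\|_\infty\le C\varepsilon^{n-1},\qquad \|r_\varepsilon\|_{L^1}\le C|O_\varepsilon|.
$$
\end{lemma}

\begin{proof}
Solve $\mathcal Pr_\varepsilon=K(1_{O_\varepsilon}^\sharp\Theta)$ and $\mathcal P^*r_\varepsilon^*=K^*(1_{O_\varepsilon}^\sharp\Theta^{-1})$ with zero data. If $(t_j,y_j)\in O_\varepsilon$ and $t_1+s_1=t_2+s_2$, then $|s_1-s_2|\le C\varepsilon$. Since the geodesic flow is smooth, $\rho_{y_1}(s_1)$ and $\rho_{y_2}(s_2)$ are then at distance $O(\varepsilon)$. So for every $(t,x)$ the set $\{v\in S_xM:1^\sharp_{O_\varepsilon}(t,x,v)=1\}$ has diameter $O(\varepsilon)$ and measure $O(\varepsilon^{n-1})$. Both sources are therefore $O(\varepsilon^{n-1})$ in $L^\infty$. They are $O(|O_\varepsilon|)$ in $L^1$ by Santal\'o's formula, and \eqref{eq:lin} finishes the proof.
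\end{proof}

\section{Inverse coefficient problems}\label{sec:ICP}

\subsection{Integral identity}
Suppose that $\mathcal A_{q_1}=\mathcal A_{q_2}$, where $q_j\in L^\infty(SM_T)$, and put $\tq=q_1-q_2$. As in \cite[Section 3.2]{LZ},
\begin{equation}\label{eq:id}
\int_{SM_T}\tq\,u^mw=0
\end{equation}
for all bounded solutions of $\mathcal Pu=0$ and $\mathcal P^*w=0$. Indeed, let $f_j$ solve \eqref{eq:main} with $q=q_j$ and with the data of $\varepsilon u$. By \eqref{eq:lin}, $f_j=\varepsilon u+O(\varepsilon^m)$. The difference $f_1-f_2$ has zero initial, incoming, final and outgoing traces, and
$$
\mathcal P(f_1-f_2)=-\varepsilon^m\tq\,u^m+O(\varepsilon^{2m-1}).
$$
Multiplying by $\varepsilon^{-m}w$, integrating by parts and letting $\varepsilon\to0$ gives \eqref{eq:id}.

\subsection{Reduction to the light ray transform}

\begin{proposition}\label{prop:ray}
Suppose that $\mathcal A_{q_1}=\mathcal A_{q_2}$. For every bounded solution of $\mathcal P^*w=0$,
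\begin{equation}\label{eq:rayw}
\int_\ell\tq\,\Theta^mw=0\quad\hbox{for a.e. }\ell\in\Gamma.
\end{equation}
Moreover,
\begin{equation}\label{eq:ray}
\int_\ell\tq\,\Theta^{m-1}=0\quad\hbox{for a.e. }\ell\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
The solutions of Lemma~\ref{lem:beam} satisfy
$$
|u_\varepsilon^m-1_{O_\varepsilon}^\sharp\Theta^m|\le C\big(|r_\varepsilon|1_{O_\varepsilon}^\sharp+|r_\varepsilon|^m\big).
$$
Since $m\ge2$, the right side has $L^1$ norm at most $C\varepsilon^{n-1}|O_\varepsilon|$. Hence, by \eqref{eq:id} and Santal\'o's formula, the average of $\int_\ell\tq\,\Theta^mw$ over $\ell\in O_\varepsilon$ tends to zero. Lebesgue's differentiation theorem gives \eqref{eq:rayw}.

Now take $w=w_\varepsilon$ in \eqref{eq:rayw} and average over $O_\varepsilon$. We find that the average of $\int_\ell\tq\,\Theta^{m-1}$ over $O_\varepsilon$ is $O(\varepsilon^{n-1})$, and \eqref{eq:ray} follows in the same way.
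\end{proof}

\subsection{Injectivity of the attenuated X-ray transform}

\begin{lemma}\label{lem:disc}
There is an absolute constant $c_0>0$ with the following property. If $D\subset\R^2$ is a disc of radius $R$ and $R\|\omega\|_{L^\infty(SD)}\le c_0$, then $I_\omega$ is injective on $L^\infty(D)$.
\end{lemma}

\begin{proof}
By scaling, let $D$ be the unit disc. Suppose that $I_\omega f=0$, extend $f$ and $\omega$ by zero, and put
$$
u(x,v)=\int_{-\infty}^0f(x+sv)\,e^{\int_s^0\omega(x+rv,v)\,dr}\,ds,\qquad h=\omega u.
$$
Then $u$ is bounded and $v\cdot\nabla u=f+h$. Also $u=0$ for $x\notin\overline D$, because $I_\omega f=0$. For a.e. $v$ the Fourier transforms in $x$ are continuous and satisfy
\begin{equation}\label{eq:FT}
i(\xi\cdot v)\,\hat u(\xi,v)=\hat f(\xi)+\hat h(\xi,v),\qquad\xi\in\R^2.
\end{equation}
A function $\varphi$ supported in $[-1,1]$ obeys $|\hat\varphi|^2\le2\|\varphi\|^2_{L^2}=\pi^{-1}\|\hat\varphi\|_{L^2}^2$. Applying this in the direction $v$, we get
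\begin{equation}\label{eq:trace}
\int_\R|\hat u(\eta v+pv^\perp,v)|^2\,dp\le\pi^{-1}\|\hat u(\cdot,v)\|^2_{L^2}\qquad(\eta\in\R),
\end{equation}
and likewise for $h$. Below, $\|\cdot\|$ is the norm of $L^2(\R^2\times\mathbb S^1)$.

By \eqref{eq:trace}, the region $|\xi\cdot v|<1$ carries at most the fraction $2/\pi$ of $\|\hat u\|^2$. Since $\int_{|\xi\cdot v|\ge1}(\xi\cdot v)^{-2}dv\le4/|\xi|$, it follows from \eqref{eq:FT} that
$$
\|\hat u\|^2\le C\iint_{|\xi\cdot v|\ge1}\frac{|\hat f|^2+|\hat h|^2}{(\xi\cdot v)^2}\,d\xi\,dv\le C\int_{\R^2}\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi+C\|\hat h\|^2.
$$
On the other hand, \eqref{eq:FT} gives $\hat f(pv^\perp)=-\hat h(pv^\perp,v)$. Polar coordinates and \eqref{eq:trace} for $h$ yield
$$
\int_{\R^2}\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi=\frac12\int_{\mathbb S^1}\int_\R|\hat h(pv^\perp,v)|^2\,dp\,dv\le\frac1{2\pi}\|\hat h\|^2.
$$
Thus $\|u\|\le C\|h\|\le Cc_0\|u\|$. For small $c_0$ this forces $u=0$, and then $f=0$.
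\end{proof}

\begin{proposition}\label{prop:inj}
If $M\subset\R^n$, $n\ge3$, is as in Theorem~\ref{thm:E}, then $I_\omega$ is injective for every $\omega\in L^\infty(SM)$.
\end{proposition}

\begin{proof}
Suppose that $I_\omega f=0$ and $f\neq0$. Extend $f$ and $\omega$ by zero, and let $R>0$ be the least radius such that $f=0$ a.e. in $\{|x|>R\}$. A two-plane at distance in $(R-\varepsilon,R)$ from the origin meets $\{|x|\le R\}$ in a disc of radius at most $\sqrt{2R\varepsilon}$. By Fubini's theorem, for almost every such plane the restriction of $f$ is supported in this disc, and its attenuated integrals vanish on almost every line in the plane. If $\varepsilon$ is small, Lemma~\ref{lem:disc} shows that $f=0$ a.e. on almost every such plane.

Since $n\ge3$, these planes include a nonempty open set of the planes through any point of the shell $R-\varepsilon<|x|<R$. By Fubini's theorem again, $f=0$ a.e. in the shell. This contradicts the choice of $R$.
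\end{proof}

\subsection{Media with positive scattering}

\begin{proposition}\label{prop:scat}
Suppose that $\mu>0$ a.e. and $q_1,q_2\in L^\infty(SM_T)$. If $\mathcal A_{q_1}=\mathcal A_{q_2}$, then $\tq=0$.
\end{proposition}

\begin{proof}
We parametrize the part of a ray $\ell$ with time in $[0,T]$ as $(t,c(t))$, $t_0\le t\le t_1$. Functions on $SM_T$ are evaluated at $(t,c(t),\dot c(t))$. Define an operator $P$ on bounded Borel functions by
$$
PS(t)=\Theta(t)^{-1}\int_t^{t_1}\Theta S\,dt'\quad\hbox{along each ray.}
$$
Then $(PK^*)^k$ has norm at most $(CT)^k/k!$ for the supremum norm. For $\phi\in C_0(\Gamma)$, the function
$$
w_\phi=\sum_{k\ge0}(PK^*)^k(\phi^\sharp\Theta^{-1})
$$
is thus defined everywhere. It satisfies $\frac d{dt}(\Theta w_\phi)=-\Theta K^*w_\phi$ along every ray, so $\mathcal P^*w_\phi=0$.

Almost every ray $\ell$ meeting $M_T$ has the following three properties.
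\begin{itemize}
\item[(a)] The identity \eqref{eq:ray} holds, and \eqref{eq:rayw} holds with $w=w_\phi$ for all $\phi$ in a fixed countable dense subset of $C_0(\Gamma)$.
\item[(b)] $\mu(c(t),v,\dot c(t))>0$ for a.e. $t\in(t_0,t_1)$ and a.e. $v\in S_{c(t)}M$.
\item[(c)] The maximal extension of $c$ does not leave $M$ orthogonally to $\p M$.
\end{itemize}
Fix such a ray and put $G(t)=\int_{t_0}^t\tq\,\Theta^{m-1}dt'$. It suffices to prove that $G\equiv0$.

\emph{Step 1: a measure that vanishes.}
By (a), $G(t_1)=0$, and integration by parts in \eqref{eq:rayw} gives $\int_{t_0}^{t_1}G\Theta K^*w_\phi\,dt=0$. Define signed Borel measures on $\Gamma$ by
$$
\Pi_k(Z)=\int_{t_0}^{t_1}G\,\Theta\,K^*(PK^*)^{k-1}(1_Z^\sharp\Theta^{-1})\,dt,\qquad k\ge1.
$$
Their total variations are summable, and $\sum_k\Pi_k$ annihilates a dense subset of $C_0(\Gamma)$. Hence $\sum_k\Pi_k=0$.

\emph{Step 2: separation of single scattering.}
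For $t_0<t<t_1$ and $v\in S_{c(t)}M$, let $e(t,v)\in\Gamma$ be the ray through $(t,c(t))$ with velocity $v$. The measure $\Pi_1$ is the push-forward under $e$ of
\begin{equation}\label{eq:dens}
G(t)\,\frac{\Theta(c(t),\dot c(t))}{\Theta(c(t),v)}\,\mu(c(t),v,\dot c(t))\,dv\,dt.
\end{equation}
The map $e$ is smooth, and its domain has dimension $n<2n-1=\dim\Gamma$. So $\Pi_1$ is carried by a null set.

We claim that $\Pi_k(Z)=0$ if $k\ge2$ and $Z$ is null. The operators $P$ and $K^*$ preserve vanishing almost everywhere, and $K^*$ integrates over the fiber. Hence there is a null Borel set $Z'\subset M_T$ such that $|K^*(PK^*)^{k-2}(1_Z^\sharp\Theta^{-1})|\le C1_{Z'}(t,x)$ everywhere. Therefore
$$
|\Pi_k(Z)|\le C\iiint1_{Z'}\big(t+s,\exp_{c(t)}(sv)\big)\,ds\,dv\,dt.
$$
Identify the spheres $S_{c(t)}M$ by parallel transport, and consider the map $(t,v,s)\mapsto(t+s,b(s))$, where $b(s)=\exp_{c(t)}(sv)$. Its $s$-derivative is $(1,\dot b)$. Its $v$-derivatives span $\{0\}\times\dot b^\perp$ unless $s$ is a conjugate time. Its $t$-derivative is $(1,J)$, where $J$ is the Jacobi field of a variation through unit speed geodesics, so that $\langle J,\dot b\rangle=\langle\dot c(t),v\rangle$. These vectors span the tangent space whenever $v\ne\dot c(t)$ and $s$ is not a conjugate time. As conjugate times are isolated, the map is a local diffeomorphism almost everywhere. The preimage of $Z'$ is thus null, which proves the claim. Together with Step 1, it shows that $\Pi_1=0$.

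\emph{Step 3: rays that cross $\ell$ only once.}
Suppose that $G\not\equiv0$, and let $t_*=\inf\{t:G(t)\ne0\}<t_1$. Let $b$ be a shortest unit speed geodesic from $b(t_*)=c(t_*)$ to $\p M$, and put $v_*=\dot b(t_*)$. If $c(t_*)\in\p M$, let $v_*$ be the outer unit normal. We have $v_*\ne\dot c(t_*)$, by (c) in the first case and because $c$ enters $M$ in the second.

We claim that for $(t,v)$ near $(t_*,v_*)$ with $t>t_*$, the ray $e(t,v)$ meets $\ell$ at no time in $[t_*,t_1]$ other than $t$. Otherwise there are $(t_k,v_k)\to(t_*,v_*)$ and such meeting times $t_k'$. The numbers $|t'_k-t_k|$ are bounded below by the injectivity radius of a closed extension of $\overline M$. In the limit we obtain $t'>t_*$ such that $b([t_*,t'])\subset\overline M$ and $b(t')=c(t')$. Since $b$ leaves $\overline M$ transversally, $t'-t_*\le\operatorname{dist}(c(t_*),\p M)$. Following $c$ up to time $t'$ and $b$ afterwards then gives another shortest path to $\p M$. This path must be an unbroken geodesic orthogonal to $\p M$, which contradicts (c).

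Let $N$ be a compact set of pairs $(t,v)$ as in the claim. Then $e^{-1}(e(N))\cap\{t\ge t_*\}=N$, while $G=0$ for $t\le t_*$. So the integral of \eqref{eq:dens} over $N$ equals $\Pi_1(e(N))=0$. Since $N$ is arbitrary, (b) implies that $G$ vanishes in a right neighborhood of $t_*$. This contradicts the definition of $t_*$.
\end{proof}

\subsection{Proof of the uniqueness results}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
The identity \eqref{eq:L0} is \eqref{eq:ray}, and case (2) is Proposition~\ref{prop:scat}.

For case (1) we use the moment argument of \cite{FIKO,LZ}. Put $\tq_k(x)=\int t^k\tq(t,x)\,dt$. Multiplying \eqref{eq:L0} by $t^k$ and integrating in $t$ gives, for a.e. $y$,
$$
\sum_{j=0}^k\binom kj\int_0^{\tau(y)}(-s)^{k-j}\,\tq_j(\gamma_y(s))\,\Theta^{m-1}(\rho_y(s))\,ds=0.
$$
If $\tq_j=0$ for $j<k$, this says that $I_{(m-1)\sigma}\tq_k=0$. By induction all moments vanish, and so $\tq=0$.

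Finally let $\mu=0$. Along a ray, $F=f/\Theta$ solves $F'=-q\Theta^{m-1}F^m$. For small data, therefore,
$$
F(t_1)=F(t_0)\Big(1+(m-1)F(t_0)^{m-1}\int_\ell q\,\Theta^{m-1}\Big)^{-1/(m-1)}.
$$
Thus $\mathcal A_q$ depends on $q$ only through $L_{(m-1)\sigma}q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Combine Proposition~\ref{prop:inj} with case (1) of Theorem~\ref{thm:R}.
\end{proof}

\section{Non-uniqueness in dimension two}\label{sec:non}
For a function $S(t,x)$ and a time-independent weight $W(x,v)$, write $\cL(S,W)(\ell)=\int_\ell SW$. Theorem~\ref{thm:N} will follow from the next result.

\begin{theorem}\label{thm:W}
Let $n=2$. There are a positive $W\in C^\infty(S\overline M)$ and a nonzero $S\in C_0^\infty(M_T)$ such that $\cL(S,W)\equiv0$.
\end{theorem}

The plan is to cancel an error in $\cL(S,W)$ by adding two resonant oscillating terms, one to $S$ and one to $W$. This creates a new and much larger error, but only on rays that run along the wave fronts. We arrange that these rays pass closer to the center of the support. After finitely many corrections the error is confined to a set of rays on which it can be absorbed whatever its size. What remains elsewhere is very small, and we repeat the procedure.

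\subsection{Normalization}
Take normal coordinates about a point of $M$, dilate time and space by the same large factor, and translate time. We may then assume that the time interval contains $[-10,10]$, that $M$ contains the disc $D=\{|x|\le10\}$, and that unit speed geodesics in $D$ satisfy
$$
0.99\le|\dot x|\le1.01,\qquad|\ddot x|\le0.01.
$$
Here and below, norms and dot products of coordinate vectors are Euclidean. Then $1.7\le(|x|^2)''\le2.3$. So $D$ is strictly convex, and its geodesics have length at most $22$ and satisfy $|x(s)-x(s')|\ge0.8|s-s'|$. It suffices to prove Theorem~\ref{thm:W} in $D$ with $W=1$ near $\p D$, since $W$ may then be extended by $1$. From now on $\Gamma=\R\times\p_-SD$.

Write $z=(t,x)\in\R^3$, and put
$$
d(\ell)=\min_s|\ell(s)|,\qquad\Gamma_R=\{\ell\in\Gamma:d(\ell)\le R\}.
$$
For $R\le7$, the set $\Gamma_R$ is compact and lies in $(-30,30)\times\p_-SD$. Along each ray,
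\begin{equation}\label{eq:conv}
3\le\tfrac{d^2}{ds^2}|\ell(s)|^2\le5.
\end{equation}
So if $d(\ell)<10$, the minimum is attained at a unique point $z(\ell)$, which depends continuously on $\ell$.

\begin{lemma}\label{lem:pair}
For every $z=(t,x)$ with $|z|\le7$ there is $v_0\in S_xD$ such that both rays through $z$ with velocities $\pm v_0$ belong to $\Gamma_{0.98|z|}$.
\end{lemma}

\begin{proof}
On the ray through $z$ with velocity $v$, the derivative of $|\ell(s)|^2$ at $z$ is $2(t+x\cdot v)$. By \eqref{eq:conv}, $d(\ell)^2\le|z|^2-\frac25(t+x\cdot v)^2$. It is thus enough to achieve $|t\pm x\cdot v_0|\ge|z|/3$ for both signs. If $|t|\ge|z|/3$, take $x\cdot v_0=0$. Otherwise $|x|\ge0.9|z|$, and we take $v_0$ parallel to $x$.
\end{proof}

\subsection{The core}
For $j\in\{\pm1,\pm2\}$ let $B_j$ be the closed disc with center $-je_1$ and radius $0.01$, and let $B_j'$ be the concentric open disc of half that radius. Put $D'=\operatorname{int}D\setminus\bigcup_jB_j$. Choose $\beta_j\in C_0^\infty(\operatorname{int}B_j)$ equal to $1$ on $B_j'$, and define the measure
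$$
S_c=\sum_j(-1)^j\,\delta(t+|j|)\,\beta_j(x).
$$
Thus $\cL(S_c,W)(\ell)=\sum_j(-1)^j\beta_j(x_j)W(x_j,v_j)$, where $(x_j,v_j)$ is the position and velocity of $\ell$ at time $-|j|$. A term is omitted if $\ell$ is not defined at that time. The function $F=\cL(S_c,1)$ is smooth and supported in $\Gamma_3$.

Let $U^\pm$ be the set of rays that lie over $B'_{\pm1}$ at time $-1$ and over $B'_{\pm2}$ at time $-2$. These two sets are open and disjoint. Their union $U_0\subset\Gamma_3$ contains the two rays through $z=0$ with velocities $\pm e_1$.

\begin{lemma}\label{lem:core}
For every $H\in C_0^\infty(U_0)$ there is a smooth $V_c\ge0$ on $SD$, supported over $\bigcup_jB_j$, such that $\cL(S_c,V_c)=-H$.
\end{lemma}

\begin{proof}
Write $H=H^{(1)}-H^{(2)}$, where $H^{(1)},H^{(2)}\in C_0^\infty(U_0)$ are nonnegative. For $x\in B_j$ set
$$
V_c(x,v)=\big(1_{U^{\operatorname{sgn}j}}H^{(|j|)}\big)^\sharp(-|j|,x,v).
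$$
This function is compactly supported over $B_j'$, and we extend it by zero. Then $\cL(S_c,V_c)=-H^{(1)}+H^{(2)}$.
\end{proof}

No smallness of $H$ is needed, because the core has both signs. We may therefore work modulo errors supported in $U_0$.

\begin{proposition}\label{prop:iter}
There are $S'\in C_0^\infty(\R\times D')$ supported in $\{|z|\le6\}$, a positive $W'$ with $W'-1\in C_0^\infty(SD')$, and $H\in C_0^\infty(U_0)$, such that
$$
\cL(S',W')+F-H=0.
$$
\end{proposition}

The next two subsections contain the proof.

\subsection{A finite family of cells}
A \emph{cell} is a triple $(a,\zeta,\psi)$ of the following kind. The function $\psi(x)$ is linear and nonzero. The cutoffs $a\in C_0^\infty(\{|z|<7\})$ and $\zeta\in C_0^\infty(D')$ take values in $[0,1]$, and $\zeta(x)=1$ whenever $(t,x)\in\supp a$. We attach three sets to a cell.
\begin{itemize}
\item $Y$ is the compact set of $y\in\p_-SD$ such that $\frac d{ds}\psi(\gamma_y(s))=0$ for some $s$ with $\gamma_y(s)\in\supp\zeta$.
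\item $\cB$, the set of \emph{bad} rays, is the compact set of rays $(t,y)$ that meet $\supp a$ and have $y\in Y$.
\item $\cG$, the set of \emph{good} rays, is the interior of the set of rays $\ell=(t,y)$ with $y\notin Y$ that contain a point $z$ where $a(z)=1$ and $|z|\le\max\{5,d(\ell)\}$.
\end{itemize}

\begin{lemma}\label{lem:cells}
There are cells $(a_p,\zeta_p,\psi_p)$, $1\le p\le J$, such that the sets $U_p=U_0\cup\cG_1\cup\dots\cup\cG_p$ satisfy
$$
\cB_p\subset U_{p-1}\quad(1\le p\le J),\qquad\Gamma_6\subset U_J.
$$
\end{lemma}

\begin{proof}
We begin with an observation. Let $U\subset\Gamma$ be open, let $\ell\notin U$, and let $z=(t,x)$ be a point of $\ell$ with $|z|<7$ and $x\in D'$. Assume that $|z|<5$ or $z=z(\ell)$. Assume also that, for some $v_0$, both rays through $z$ with velocities $\pm v_0$ lie in $U$. Then there is a cell with $\cB\subset U$ and $\ell\in\cG$.

To see this, take $\psi$ with $\psi(v_0)=0$, and take $a=1$ near $z$. As the supports of $a$ and $\zeta$ shrink to $z$ and $x$, the set $\cB$ enters any given neighborhood of the two rays. So we can arrange that $\cB\subset U$. Then $\ell\notin\cB$, so the geodesic of $\ell$ is not in $Y$. The same holds for all nearby rays $\ell'$. Each of them contains a point near $z$ that has norm less than $5$ or equals $z(\ell')$. Hence $\ell\in\cG$.

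Apply the observation with $U=U_0$, $z=0$ and $v_0=e_1$. By compactness, after finitely many cells the resulting open set contains all rays through the origin. It therefore contains $\Gamma_R$ for some $R>0$.

Suppose next that the cells chosen so far give an open set $U\supset\Gamma_R$, where $0<R\le6$. Let $\ell\in\Gamma_{1.001R}\setminus U$, so that $d(\ell)>R$. We choose a point $z=(t,x)$ of $\ell$ with $|z|\le1.01R$ and $x\in D'$ as follows.
\begin{itemize}
\item If $R\le1/2$, take $z=z(\ell)$. Then $|x|<0.6$.
\item If $R\ge4$, take $z=z(\ell)$. There $t=-x\cdot v$, so $|x|\ge|z|/1.5>2.6$.
\item If $1/2<R<4$, consider the points of $\ell$ whose parameter is within $0.04$ of that of $z(\ell)$. By \eqref{eq:conv} they satisfy $|z|^2\le(1.001R)^2+0.004\le(1.01R)^2<25$. They project to an arc of diameter greater than $0.02$, which cannot lie in $\bigcup_jB_j$. Take one that projects into $D'$.
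\end{itemize}
Since $0.98\cdot1.01<1$, Lemma~\ref{lem:pair} gives two rays through $z$ with opposite velocities in $\Gamma_R\subset U$. So the observation applies. Finitely many further cells, each with $\cB\subset U$, cover the compact set $\Gamma_{1.001R}\setminus U$ by their good sets. After finitely many such rounds $\Gamma_6$ is covered.
\end{proof}

We now fix cutoffs by descending induction, starting from $\cC_J=\Gamma_6$. Given a compact set $\cC_p\subset U_p$ with $p\ge1$, choose $\theta_p\in C_0^\infty(\cG_p)$ equal to $1$ near $\cC_p\setminus U_{p-1}$. Then choose a compact set $\cC_{p-1}\subset U_{p-1}$ that contains $\cC_p\cap\supp(1-\theta_p)$ and a neighborhood of $\cB_p$. Also choose $\kappa_p\in C_0^\infty(\p_-SD\setminus Y_p)$ with $\kappa_p(y)=1$ whenever $(t,y)\in\supp\theta_p$. Finally choose $\theta_0\in C_0^\infty(U_0)$ equal to $1$ on $\cC_0$. All these cutoffs take values in $[0,1]$.

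\subsection{The iteration}
Put $\Lambda_k=2^{20^k}$ and $R_k=6-1/k$ for $k\ge1$. We construct smooth real functions $S_k,W_k,H_k$, starting from $S_1=0$, $W_1=1$, $H_1=0$, with $\supp S_k\subset\{|z|\le R_k\}$ and $\supp H_k\subset\supp\theta_0$. The error
$$
E_k=\cL(S_k,W_k)+F-H_k,\qquad\epsilon_k=\|E_k\|_\infty,
$$
is then supported in $\Gamma_{R_k}$. The steps $k=1,2,\dots$ have types $J,J-1,\dots,1,0$, repeated cyclically. In step $k$ we write $\lambda=\Lambda_k^2$. Constants may depend on the fixed cells and cutoffs, and on an order of differentiation $r$, but never on $k$.

\subsubsection{Fourier truncation}
Parametrize $y\in\p_-SD$ by an angle in $\R/2\pi\mathbb Z$ for the base point and an angle in $(-\pi/2,\pi/2)$ for the direction. Let $b$ be smooth and supported in $\Gamma_6$. Extend it $2\pi$-periodically in the second angle, and antiperiodically in time by $b(t+60,y)=-b(t,y)$. Its Fourier series then contains only time frequencies $\eta\in\frac\pi{60}(2\mathbb Z+1)$. In particular $\eta=0$ does not occur. All sums over $\eta$ below run over this set. Let
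$$
\widetilde b(t,y)=\sum_{|\eta|\le\lambda}b_\eta(y)e^{i\eta t}
$$
be the partial sum in which all three frequencies have modulus at most $\lambda$. Let $[b]$ be the sum of the moduli of the retained Fourier coefficients. Then
\begin{equation}\label{eq:four}
[b]\le C\lambda^3\|b\|_\infty,\qquad\|\widetilde b\|_{C^r}+\sum_\eta\|b_\eta\|_{C^r}\le C_r\lambda^r[b],
\end{equation}
and, for $r\ge4$ and $|t|\le30$,
\begin{equation}\label{eq:tail}
|b-\widetilde b|\le C_r\lambda^{3-r}\|b\|_{C^r}.
\end{equation}

\subsubsection{Definition of the steps}
In a step of type $0$ we put $H_{k+1}=H_k+\theta_0\widetilde E_k$ and keep $S_k$ and $W_k$.

Consider a step of type $p\ge1$. Take a cutoff $0\le\chi_k\le1$ that equals $1$ on $\{|z|\le R_k\}$, is supported in $\{|z|\le R_{k+1}\}$, and satisfies $\|\chi_k\|_{C^r}\le C_rk^{2r}$. Put $a=a_p\chi_k$. By the definition of $\cG_p$, each ray in $\supp\theta_p\cap\Gamma_{R_k}$ contains a point where $a=1$. Since $|\nabla a|\le Ck^2$, we have $\cL(a,1)\ge ck^{-2}$ on these rays. Hence
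$$
b=\frac{\theta_pE_k}{\cL(a,1)},
$$
extended by zero, is smooth, and $[b]\le Ck^2\lambda^3\epsilon_k$. If $[b]=0$, set $Q=V=0$. Otherwise put
$$
A=2^{k+1}\big([b]+[b]^{1/2}\big),\qquad\Psi(y,s)=\lambda\psi_p(\gamma_y(s))-s,
$$
and define the real functions
\begin{align*}
Q(t,x)&=A\,a(t,x)\sum_{|\eta|\le\lambda}e^{i\eta(t-\lambda\psi_p(x))},\\
V(\rho_y(s))&=A^{-1}\kappa_p(y)\,\zeta_p(\gamma_y(s))\sum_{|\eta|\le\lambda}b_\eta(y)e^{i\eta\Psi(y,s)}.
\end{align*}
Note that $V$ is a smooth function on $SD$ and does not depend on time. We set
$$
S_{k+1}=S_k+Q,\qquad W_{k+1}=W_k-V,\qquad H_{k+1}=H_k.
$$

\subsubsection{A priori bounds}
Since $|V|\le[b]/A\le2^{-k-1}\min\{1,[b]^{1/2}\}$, we have
\begin{equation}\label{eq:pos}
1/2\le W_k\le3/2\quad\hbox{for all }k.
\end{equation}
Moreover $A\le C\Lambda_k^7(\epsilon_k+\epsilon_k^{1/2})$. The sums have $O(\lambda)$ terms, and each derivative of $Q$ or $V$ costs at most a factor $C\lambda^2$. With \eqref{eq:four} this gives, for steps of every type,
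\begin{equation}\label{eq:inc}
\|S_{k+1}-S_k\|_{C^r}+\|W_{k+1}-W_k\|_{C^r}+\|H_{k+1}-H_k\|_{C^r}\le C_r\Lambda_k^{4r+10}(\epsilon_k+\epsilon_k^{1/2}).
\end{equation}

Let $N_{k,r}=1+\|S_k\|_{C^r}+\|W_k\|_{C^r}+\|H_k\|_{C^r}$. By \eqref{eq:pos}, $\epsilon_k\le CN_{k,0}$. So \eqref{eq:inc} gives $N_{k+1,0}\le C\Lambda_k^{10}N_{k,0}$. As $\Lambda_{k+1}=\Lambda_k^{20}$, the sequence $N_{k,0}/\Lambda_k$ is eventually decreasing, and hence bounded. Summing \eqref{eq:inc}, we now get $N_{k+1,r}\le C_r\Lambda_k^{4r+11}\le C_r\Lambda_{k+1}^{r+1}$. By the Leibniz rule, and because powers of $k$ are $O(\Lambda_k)$, we conclude that
\begin{equation}\label{eq:tame}
N_{k,r}\le C_r\Lambda_k^{r+1},\qquad\|E_k\|_{C^r}\le C_r\Lambda_k^{r+2},\qquad\|b\|_{C^r}\le C_r\Lambda_k^{r+3}.
\end{equation}
In particular $A$ and $[b]$ are $O(\Lambda_k^8)$.

\subsubsection{Decay of the error}
Call a quantity \emph{negligible} if it is $O(\Lambda_k^{-N})$ as $k\to\infty$ for every $N$. This property survives taking square roots, multiplying by powers of $\Lambda_k$, and shifting $k$ by a bounded amount.

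\begin{lemma}\label{lem:step}
Along the steps of type $p$, the function $E_{k+1}-(1-\theta_p)E_k$ is negligible. This holds uniformly on $\Gamma$ if $p=0$, and uniformly on $\Gamma\setminus\cC_{p-1}$ if $p\ge1$.
\end{lemma}

\begin{proof}
For $p=0$ the function equals $\theta_0(E_k-\widetilde E_k)$. It is negligible by \eqref{eq:tail} and \eqref{eq:tame}, since $\lambda=\Lambda_k^2$. For $p\ge1$ we have
$$
E_{k+1}=E_k-\cL(Q,V)-\cL(S_k,V)+\cL(Q,W_k).
$$
Let $y$ range over a fixed compact subset of $\p_-SD\setminus Y_p$. On the set $\{s:\gamma_y(s)\in\supp\zeta_p\}$ we have $|\p_s\Psi|\ge c\lambda$ for large $k$, and $|\p_s^r\Psi|\le C_r\lambda$. For $\varphi$ supported in this set and $|\eta|\ge\pi/60$, repeated integration by parts gives
\begin{equation}\label{eq:osc}
\Big|\int\varphi(s)e^{i\eta\Psi(y,s)}\,ds\Big|\le C_r\Lambda_k^{-2r}\|\varphi\|_{C^r}.
\end{equation}

Along the ray $(t,y)$ we have $Q=Aa\sum_\eta e^{i\eta t}e^{-i\eta\Psi}$. Since $\zeta_p=1$ on $\supp a$,
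$$
\cL(Q,V)=\kappa_p\,\widetilde b\,\cL(a,1)+\kappa_p\sum_{\eta\ne\eta'}b_{\eta'}e^{i\eta t}\int a(t+s,\gamma_y(s))\,e^{i(\eta'-\eta)\Psi}\,ds.
$$
The last sum is negligible by \eqref{eq:osc}. The function $\cL(a,1)$ is supported in $\Gamma_6$. So by \eqref{eq:tail} and \eqref{eq:tame}, the first term differs negligibly from $\kappa_p\,b\,\cL(a,1)=\theta_pE_k$.

Next, $\cL(S_k,V)$ vanishes unless $y\in\supp\kappa_p$. Apply \eqref{eq:osc} with $\varphi=\zeta_pS_k$. Since $[b]/A\le1$, the result is $|\cL(S_k,V)|\le C_r\Lambda_k^{1-r}$ for every $r$.

Finally, $\cL(Q,W_k)$ vanishes on rays that miss $\supp a_p$. The rays that meet $\supp a_p$ and are not interior to $\cC_{p-1}$ form a compact set disjoint from $\cB_p$. Their geodesics therefore lie in a compact subset of $\p_-SD\setminus Y_p$. On these rays, \eqref{eq:osc} with $\varphi=aW_k$ gives
$$
|\cL(Q,W_k)|\le C_rA\lambda\,\Lambda_k^{-2r}\Lambda_k^{r+2}\le C_r\Lambda_k^{12-r}.
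$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iter}]
At the start of each cycle, $E_k=0$ outside $\cC_J=\Gamma_6$. Suppose that $E_k$ is negligible outside $\cC_p$ before the steps of type $p\ge1$. Since $\theta_p=1$ on $\cC_p\setminus\cC_{p-1}$, Lemma~\ref{lem:step} shows that $E_{k+1}$ is negligible outside $\cC_{p-1}$. By descending induction, the error is negligible outside $\cC_0$ before the steps of type $0$. Since $\theta_0=1$ on $\cC_0$, it is negligible on all of $\Gamma$ after these steps.

By \eqref{eq:inc} and \eqref{eq:tame}, $\epsilon_{k+1}\le C\Lambda_k^{11}(\epsilon_k+\epsilon_k^{1/2})$. As each cycle has only $J+1$ steps, $\epsilon_k$ is negligible along the whole sequence. Then \eqref{eq:inc} shows that $S_k,W_k,H_k$ converge in every $C^r$ to functions $S',W',H$, and $\cL(S',W')+F-H=\lim E_k=0$. The weight $W'$ is positive by \eqref{eq:pos}. The support conditions hold because only finitely many cutoffs $a_p,\zeta_p,\theta_0$ occur, and $R_k<6$.
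\end{proof}

\subsection{Proof of the non-uniqueness results}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Take $S',W',H$ from Proposition~\ref{prop:iter} and $V_c$ from Lemma~\ref{lem:core}. The weight $W=W'+V_c$ is smooth, positive, and equal to $1$ near $\p D$. Over the discs $B_j$ we have $S'=0$ and $W'=1$, while $V_c=0$ elsewhere. Hence
$$
\cL(S'+S_c,W)=\cL(S',W')+F+\cL(S_c,V_c)=0.
$$
Let $S$ be the convolution in $t$ of $S'+S_c$ with a nonzero real $\chi\in C_0^\infty(-1,1)$. Since $W$ does not depend on time, $\cL(S,W)=0$. The function $S$ is smooth and compactly supported in $(-10,10)\times\operatorname{int}D$. It is nonzero, because it equals $(-1)^j\chi(t+|j|)\beta_j(x)$ over $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
With $S$ and $W$ from Theorem~\ref{thm:W}, choose $C_0>\max X\log W$ and put
$$
\sigma=\frac{C_0-X\log W}{m-1},\qquad\tq(t,x)=e^{C_0t}S(t,x).
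$$
Then $\sigma$ is smooth and positive, so $(\sigma,0)\in\Omega$. Since $\Theta^{m-1}(\rho_y(s))=e^{-C_0s}W(\rho_y(s))/W(y)$, we obtain
$$
L_{(m-1)\sigma}\tq(t,y)=\frac{e^{C_0t}}{W(y)}\,\cL(S,W)(t,y)=0.
$$
The last assertion of Theorem~\ref{thm:R} now gives $\mathcal A_{q+\tq}=\mathcal A_q$.
\end{proof}

\end{document}
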